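\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\bP}{{\mathbb P}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Geo}{Geo}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rep}{rep}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
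\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[Harder-Narasimhan Sums and Bridgeland Moduli]{Harder-Narasimhan Sums and Betti Numbers of Bridgeland Moduli Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Poincar\'e series of Bridgeland moduli stacks on the projective plane satisfy a Harder-Narasimhan identity with a universal right side. The identity holds in every rank and at every height in the upper half-plane of stability conditions, and it accounts for all corrections to the stable Betti numbers through roughly a quarter of the dimension. We deduce that Coskun-Woolf stabilization extends from sheaves to Bridgeland moduli spaces above height $3/2$. Both constants are optimal.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of Results}

The subject of this paper is the Betti numbers of moduli spaces of Bridgeland semistable objects on the complex projective plane. For $u\in K(\bP^2)$, write $r=\ch_0$ and $\Delta=\ch_1^2-2\ch_0\ch_2$. For $s\in\bR$ and $\tau>0$, let $\sigma=\sigma_{s,\tau}$ be the usual stability condition. Its heart is $\Coh^s$ and its slope is
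\[
\nu=\frac mc,\qquad c=\ch^s_1,\qquad m=\ch_2^s-\frac{\tau^2}{2}r,\qquad \ch^s=e^{-sH}\ch .
\]
When $c(u)>0$, the stack of semistable objects of class $u$ is empty or smooth of dimension $\Delta-r^2$. Let $P_\sigma(u)$ be its virtual Poincar\'e series, normalized as in \eqref{eq:rho}. If all of its objects are stable, then
\[
P_\sigma(u)=\frac1{1-y}\sum_i b_i(M_\sigma(u))\,y^{i/2}.
\]
For smooth moduli spaces of sheaves, which correspond to $\tau\gg0$, this series converges as $\Delta$ grows to
\[
\Pi:=\prod_{j\ge1}(1-y^j)^{-3}
\]
by \cite{Go,CW,Yu,PS}. We address the following.

\begin{problem}\label{prob}
For which stability conditions does $P_\sigma(u)$ converge to $\Pi$, and what is $\Pi-P_\sigma(u)$ beyond the range in which it vanishes?
\end{problem}

The moduli stack does not change along a numerical wall for $u$. Moving to the top of the wall, we can always arrange that $\nu(u)=0$. For real $N$, congruence modulo $y^N$ means that the coefficients of $y^j$ agree for all $j<N$. Our main result concerns the second part of Problem \ref{prob}.

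\begin{theorem}[Theorem \ref{thm:main}]\label{thm:A}
Let $\sigma=\sigma_{s,\tau}$ with any $\tau>0$, and suppose that $c(u)>0$ and $\nu(u)=0$. Then
\[
\sum y^{-\sum_{i<j}\chi(u_i,u_j)}\,P_\sigma(u_1)\cdots P_\sigma(u_k)\equiv \Pi \pmod{y^{\Delta(u)/4-r(u)^2/2}},
\]
where the sum is over all decompositions $u=u_1+\cdots+u_k$ with $c(u_i)>0$ and $\frac32>\nu(u_1)>\cdots>\nu(u_k)\ge-\frac32$.
\end{theorem}

Only finitely many terms are nonzero, and the term with $k=1$ is $P_\sigma(u)$. In the stated range, every correction to the stable Betti numbers is therefore the contribution of an unstable Harder-Narasimhan (HN) type. Bounding these contributions answers the first part of the problem, uniformly in the rank.

\begin{theorem}\label{thm:B}
Let $\sigma=\sigma_{s,\tau}$ with $\tau>3/2$, and suppose that $c(u)>0$ and $\Delta(u)\ge0$. Then
\[
P_\sigma(u)\equiv\Pi\pmod{y^N},\qquad N=\frac1{30}\Big(1-\frac3{2\tau}\Big)\sqrt{\Delta(u)}-|r(u)|.
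\]
\end{theorem}

The coefficient $1/4$ in Theorem \ref{thm:A} and the threshold $3/2$ in Theorem \ref{thm:B} cannot be improved (Remark \ref{rem:sharp}). We have not tried to optimize the other constants.

\subsection{Context and Motivation}

On a curve, the sum over all HN types is the Poincar\'e series of a free algebra, and this determines the Betti numbers of the moduli of bundles \cite{HN,AB}. On a surface, the stack of all sheaves is singular and the argument breaks down. Theorem \ref{thm:A} recovers a large part of it by keeping only the slopes in an interval of length $\deg(-K_{\bP^2})$.

For sheaves of positive rank on $\bP^2$, generating functions were found by G\"ottsche, Yoshioka, and Manschot \cite{Go,Yo,Mt}. Coskun-Woolf proved stabilization \cite{CW}, and Mandal gave an effective range of the form $\Delta/2r-O(r^2)$ for $r\ge2$ \cite{Ma}. Our identity reaches about $r/2$ times as far as that range. Its form for sheaves is Corollary \ref{cor:sheaves}.

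For one-dimensional sheaves of degree $d$, the stable range and the first corrections are due to Yuan and Pi-Shen \cite{Yu,PS}. Guo-Wu reached order $2d-11$ \cite{GW} and Wang-Yang reached order $3d-10$ \cite{WY}, both by way of Gromov-Witten theory. The idea of summing over HN types in an interval of length three is due to Moreira, who conjectured such an identity for one-dimensional sheaves \cite[Conjecture A.4]{GW}. That setting is $r=0$ and $\tau\gg0$, and the point of the present paper is that neither restriction is needed.

Away from the large volume limit, the birational geometry of $M_\sigma(u)$ is understood \cite{ABCH,LZ}, and Bousseau's scattering diagram computes its Poincar\'e polynomials one at a time \cite{Bo}. We know of no earlier stabilization theorem for these spaces.

The objects counted in Theorem \ref{thm:A} form a fundamental domain for tensoring by $\cO(3)$, analogous to the one in Amiot's work on cluster categories \cite{Am}. As $\sigma$ moves, a factor leaving through one end of the interval is replaced by its twist at the other end. We show that the two effects cancel to high order. This lets us move $\sigma$ below the half-plane, to a point where the sum can be evaluated with Kronecker modules. The role of Kronecker modules in that region goes back to Dr\'ezet \cite{Dr}; see also \cite{BDLP}.

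\subsection{Plan of the Paper}

Section \ref{sec:def} fixes notation and states a stronger form of Theorem \ref{thm:A} that is suited to induction. Section \ref{sec:relations} uses wall-crossing to reduce it to a set of initial values. These are computed in Sections \ref{sec:initial} and \ref{sec:kron}. Section \ref{sec:range} contains the proof of Theorem \ref{thm:B} and the application to sheaves.

\section{Definitions and Notations}\label{sec:def}

\subsection{Stability Conditions}

Put $B=-\chi$ and $T=-\otimes\cO(3)$. Serre duality reads
\begin{equation}\label{eq:serre}
\Hom(X,Y[i])=\Hom(TY,X[2-i])^*,\qquad B(Tw,u)=B(u,w).
\end{equation}
We identify $z=(s,h)\in\bR^2$ with the point $(s,(s^2+h)/2)$ of the $(\ch_1/r,\ch_2/r)$-plane. Segments and convexity always refer to that plane. Set $\kappa=h+1$ and define linear functions, depending on $z$, by
\[
c=\ch_1^s,\qquad m=\ch_2^s-\frac h2r,\qquad \alpha=\frac c2-\frac m3,\qquad\beta=\frac c2+\frac m3 .
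\]
Then $\Delta=c^2-2rm-hr^2$. With primes denoting values on $u'$, Riemann-Roch becomes
\begin{equation}\label{eq:RR}
B(u,u')=cc'-3r\beta'+3r'\alpha-\kappa rr'.
\end{equation}
We have $\alpha(Tu)=-\beta(u)$. If $\beta(w)=0$, we write $\bar\alpha(w):=\beta(Tw)=\alpha(w)+3r(w)$.

An exceptional bundle $E$ of slope $\mu_E$ sits at $s=\mu_E$, $\kappa=r_E^{-2}$. For $x=|s-\mu_E|\le3$, let $f_E(s)=r_E^{-2}-x(3-x)$, and let $f=\sup_Ef_E$. Then $(1+f)/2$ is the Dr\'ezet-Le Potier function \cite{DLP}. In particular, $f$ is continuous, $0\le f\le1$, and at each point of a dense open set $f$ is positive and equal to some $f_E$. Define
\[
\Geo=\{\kappa>-f(s)\}\setminus\bigcup_E\{s=\mu_E,\ \kappa\le r_E^{-2}\},\qquad\Omega=\{\kappa>f(s)\}.
\]
Thus $\{h>0\}\subset\Omega\subset\Geo$. We use the following known facts.

\begin{enumerate}
\item[(F1)] For $z\in\Geo$, the heart $\Coh^s$ and the central charge $-m+\sqrt{-1}\,c$ form a stability condition $\sigma_z$ with the support property, varying continuously with $z$ \cite{BM,LZ}. If $h=\tau^2>0$, then $\sigma_z=\sigma_{s,\tau}$ and semistable objects have $\Delta\ge0$ \cite{MS}.
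\item[(F2)] Objects of a fixed class whose HN phases lie in a fixed interval of length less than one form an open substack of finite type in the stack of complexes \cite{PT}; see also \cite{LZ}.
\item[(F3)] If $z\in\Geo$ and the open segment from $z$ to an exceptional bundle $E$ lies in $\Geo$, then whichever of $E$ and $E[1]$ belongs to $\Coh^s$ is $\sigma_z$-stable \cite[Corollary 1.19]{LZ}.
\end{enumerate}

Acting by $\widetilde{GL}{}_2^+(\bR)$, we replace the central charge by $Z_z=\alpha+\sqrt{-1}\,\beta$ and write $\cP_z$ for the slicing \cite{Br}. Then $\Coh^s=\cP_z(-\frac14,\frac34]$, and the slopes $-\frac32$ and $\frac32$ correspond to the phases $0$ and $\half$.

\begin{lemma}\label{lem:local}
Fix $z_0\in\Geo$ and a bound on $|Z_{z_0}|$. For $z$ close to $z_0$, the following hold for objects whose class satisfies the bound.
\begin{enumerate}
\item $\cP_z[0,\half]\subset\cP_{z_0}[0,\half]$ and $\cP_{z_0}(0,\half)\subset\cP_z(0,\half)$.
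\item The $\sigma_z$-HN factors of an object of $\cP_{z_0}(\phi)$ lie in $\cP_{z_0}(\phi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
All $\sigma_{z_0}$-semistable factors that occur have bounded mass, so by the support property they have finitely many phases modulo $\bZ$. Add $0$ and $\half$ to this set, and take the distance between the two slicings to be less than half of its smallest gap.
\end{proof}

\subsection{Windows}

The \emph{window} at $z\in\Omega$ is the category $\cW_z=\cP_z[0,\half)$. The next proof follows the method of Li-Zhao \cite{LZ} for the vanishing of $\Ext^2$.

\begin{lemma}\label{lem:T}
For $z\in\Omega$, the functor $T$ carries $\cP_z(0)$, $\cP_z(\ge0)$, and $\cP_z(<0)$ onto $\cP_z(\half)$, $\cP_z(\ge\half)$, and $\cP_z(<\half)$. Consequently $\Ext^i(X,Y)=0$ for $X,Y\in\cW_z$ and $i\ne0,1$.
\end{lemma}

\begin{proof}
The points $z_x=(s+x,h+x(3-x))$ with $0\le x\le3$ form a segment, which lies in $\Geo$ because $\kappa>f(s)$. Let $\phi_x$ be the phase of slope $\frac32-x$ at $z_x$, so that $\phi_0=\half$ and $\phi_3=0$. The function $(\frac32-x)c_{z_x}-m_{z_x}$ equals $3\alpha_z$ for every $x$. By Lemma \ref{lem:local}(2), the condition that a given object is $\sigma_{z_x}$-semistable of phase $\phi_x$ is therefore open in $x$, and it is also closed. The same is then true of the condition that its smallest HN phase equals $\phi_x$. By continuity, $\cP_{z_x}(\ge\phi_x)$ is independent of $x$. Since $T\cP_z=\cP_{z_3}$, the first two claims follow, and the third follows by taking orthogonals. The vanishing follows from \eqref{eq:serre}.
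\end{proof}

Let $[-]$ be the virtual Poincar\'e series of stacks, with $[X]=\sum b_i(X)y^{-i/2}$ for $X$ smooth and projective. If $\cC\subset\cW_z$ is defined by bounds on HN phases, let $\cC(u)$ be the stack of its objects of class $u$ and put
\begin{equation}\label{eq:rho}
\rho_\cC(u)=y^{B(u,u)}[\cC(u)],\qquad\rho_z=\rho_{\cW_z}.
\end{equation}
The series $P_\sigma(u)$ is normalized in the same way. By Lemma \ref{lem:T}, $\cC(u)$ is empty or smooth of dimension $B(u,u)$. Hence $\ord\rho_\cC(u)\ge0$, where $\ord$ is the order of vanishing at $y=0$.

We write $\cC=\cC_1*\cdots*\cC_k$ if $\cC$ consists of the successive extensions of objects of the $\cC_i$, with $\cC_1$ as the subobject, and $\Hom(\cC_i,\cC_j)=0$ for $i<j$. Since $\Ext^2$ vanishes, the usual count of extensions \cite{Jo} gives
\begin{equation}\label{eq:hall}
\rho_\cC(u)=\sum_{u_1+\cdots+u_k=u}y^{\sum_{i<j}B(u_i,u_j)}\rho_{\cC_1}(u_1)\cdots\rho_{\cC_k}(u_k).
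\end{equation}
In particular, the left side of Theorem \ref{thm:A} is $\rho_z(u)$.

\subsection{The Bound}

For any $z$ with $\kappa\ge0$, set
\[
h_+=\max(h,0),\quad\kappa_0=\kappa-h_+,\quad t=\sqrt{h_++\tfrac94},\quad a=t-\tfrac32,\quad b=t+\tfrac32,
\]
so that $ab=h_+$ and $\kappa_0=\min(\kappa,1)$. Define $A(u,u')=B(u,u')+\kappa_0rr'$. In the real plane $\beta=0$, let $\omega_+$ and $\omega_-$ be the classes with $(r,\alpha,\bar\alpha)=(1,a,b)$ and $(-1,b,a)$. Writing $w=w^+\omega_++w^-\omega_-$, on this plane we have
\begin{equation}\label{eq:A}
A(v,w)=\alpha(v)\bar\alpha(w)-h_+r(v)r(w)=2t\,(a\,v^+w^-+b\,v^-w^+).
\end{equation}
Let $C$ be the cone spanned by $\omega_\pm$, and let $Q=Q_z=TC+C$. Note that $A\ge0$ on $C\times C$.

If $h\le0$, then $C=\{\alpha,\bar\alpha\ge0\}$ and $Q=\{\alpha,\beta\ge0\}$. If $h>0$, then the decompositions $u=Tv_1+v_2$ with $v_i\in C$ correspond, through $r_i=r(v_i)$, to the solutions of
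\begin{equation}\label{eq:ranks}
r_1+r_2=r,\qquad-\frac\beta a\le r_1\le\frac\beta b,\qquad-\frac\alpha b\le r_2\le\frac\alpha a .
\end{equation}
In this case $Q=\{\alpha,\beta\ge0,\ |hr+m|\le tc\}$.

\begin{lemma}\label{lem:cones}
For $z\in\Omega$, objects of $\cP_z(0)$ have class in $C$, and objects of $\cW_z$ have class in $Q$.
\end{lemma}

\begin{proof}
For $h\le0$, this follows from Lemma \ref{lem:T}. For $h>0$, it suffices to treat semistable objects, which have $\Delta\ge0$. If $\beta=0$, this inequality says $\alpha\bar\alpha\ge hr^2$, which together with $\alpha>0$ places the class in $C$. If $|m|\le\frac32c$, it gives $(hr+m)^2\le hc^2+m^2\le t^2c^2$.
\end{proof}

\begin{definition}
For $u\in Q_z$, let
\[
g_z(u)=\min\{A(v_2,v_1):u=Tv_1+v_2,\ v_i\in C\},\qquad e_z(u)=g_z(u)-\frac{\kappa_0}2r^2 .
\]
\end{definition}

By \eqref{eq:A}, $A(v_2,v_1)=\alpha\beta-h_+r_1r_2$. When $h>0$, both intervals in \eqref{eq:ranks} contain $0$, so a minimizing decomposition has $r_1r_2\ge0$. Therefore
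\begin{equation}\label{eq:sandwich}
\alpha\beta-\frac{h_+r^2}4\le g\le\alpha\beta .
\end{equation}
It also follows from \eqref{eq:ranks} that $u\in Q$ whenever $\alpha,\beta>0$ and $\alpha\beta\ge h_+r^2/4$.

\begin{theorem}\label{thm:main}
For all $z\in\Omega$ and $u\in K(\bP^2)\cap Q_z$, we have $\rho_z(u)\equiv\Pi\pmod{y^{e_z(u)}}$.
\end{theorem}

If $h>0$ and $m=0$, then $\alpha\beta-hr^2/4=\Delta/4$. Theorem \ref{thm:A} is vacuous when $\Delta<0$, so it follows from Theorem \ref{thm:main} and \eqref{eq:sandwich}.

\subsection{Symmetry}\label{sec:sym}

Changing the signs of $s$, $\ch_0$, and $\ch_2$ interchanges $\alpha$ and $\beta$. It preserves $\Omega$, $Q$, $c$, and $e$. In numerical statements about these, we may thus assume that $r\ge0$.

\section{Relations via Wall-Crossing}\label{sec:relations}

Define the \emph{defect}
\[
D_z(u)=e_z(u)-\ord(\rho_z(u)-\Pi).
\]
Theorem \ref{thm:main} asserts that $D_z(u)\le0$. In this section we reduce that assertion to a statement near the boundary of $\Omega$.

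\subsection{The Wall-Crossing Relation}

Fix $z_0\in\Omega$ and $u\in Q_{z_0}$, and let $z$ be close to $z_0$. In this subsection and the next, all numerical functions are evaluated at $z_0$. Set
\[
\cE=\cP_{z_0}(0)\cap\cP_z(<0),\qquad\cI=\cW_{z_0}\cap\cW_z .
\]
For classes with $c\le c(u)$, we claim that
\begin{equation}\label{eq:split}
\cW_{z_0}=\cI*\cE,\qquad\cW_z=T\cE*\cI .
\end{equation}
For the first equality, split the $\sigma_{z_0}$-HN factor of phase $0$ according to the sign of its $\sigma_z$-phases, and apply Lemma \ref{lem:local}. For the second, an object $X\in\cW_z$ lies in $\cP_{z_0}[0,\half]$. Let $X_+$ be its factor of phase $\half$. The triangle $X_+\to X\to X/X_+$ shows that $X_+\in\cP_z(<\half)$ and $X/X_+\in\cP_z(\ge0)$. Hence $X_+\in T\cE$ by Lemma \ref{lem:T}, and $X/X_+\in\cI$ by Lemma \ref{lem:local}. The reverse inclusions hold because windows are closed under extensions.

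Let $\varepsilon=\rho_\cE$, and let $\varepsilon^*$ be its inverse for the associative product \eqref{eq:hall}:
\begin{equation}\label{eq:inverse}
\sum_{w_1+w_2=w}y^{B(w_1,w_2)}\varepsilon(w_1)\varepsilon^*(w_2)=\delta_{w,0}.
\end{equation}
Both are supported on classes of objects of $\cP_{z_0}(0)$. Eliminating $\cI$ from \eqref{eq:split} gives the finite sum
\begin{equation}\label{eq:WC}
\rho_z(u)=\sum_{u=Tw_1+u'+w_2}y^{N}\,\varepsilon(w_1)\,\varepsilon^*(w_2)\,\rho_{z_0}(u').
\end{equation}
With $w=w_1+w_2$, Serre duality gives two expressions for the exponent:
\begin{equation}\label{eq:N}
N=B(u',w)+B(w_2,w_1)=B(u-w,w)+B(w_1,w_2).
\end{equation}

Expand $\varepsilon^*$ as a geometric series. For $x_i\in C$ with sum $w_2$, we have
\[
\sum_{i<j}B(x_i,x_j)\ge-\kappa_0\sum_{i<j}r(x_i)r(x_j)\ge-\frac{\kappa_0}2r(w_2)^2,
\]
so $\ord\varepsilon^*(w_2)\ge-\kappa_0r(w_2)^2/2$. It follows that
\begin{equation}\label{eq:coef}
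\ord\big(y^N\varepsilon(w_1)\varepsilon^*(w_2)\big)\ge N_A-\frac{\kappa_0}2\big(r(u)^2-r(u')^2\big),
\end{equation}
where $N_A=A(u',w)+A(w_2,w_1)$.

\subsection{Cancellation}

Suppose that $u'=Tv_1+v_2$ with $v_i\in C$, and set
\[
S=A(w_1,v_1)+A(v_2,w_2)\ge0 .
\]
Since $A(Tv_1,w)=A(w,v_1)$, we have
\begin{equation}\label{eq:key}
N_A+A(v_2,v_1)=A(w_2+v_2,\,w_1+v_1)+S\ge g(u)+S .
\end{equation}
We call $w$ \emph{small} if $u-w-Tw\in Q$, and \emph{large} otherwise.

\begin{lemma}\label{lem:large}
If $w$ is large and $u'\in Q$, then $N_A\ge g(u)$.
\end{lemma}

\begin{proof}
By \eqref{eq:key}, it suffices to find a decomposition of $u'$ with $A(v_2,v_1)\le S$. The decompositions form a closed interval $I$, along which $(v_1^+,v_1^-,v_2^+,v_2^-)$ moves in the direction $(-a,b,b,-a)$. Consider the closed subsets
\[
I_1=\{v_2^+\le w_1^+\text{ or }v_1^-\le w_2^-\},\qquad I_2=\{v_2^-\le w_1^-\text{ or }v_1^+\le w_2^+\}.
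\]
They cover $I$, since at any other point $u-w-Tw=T(v_1-w_2)+(v_2-w_1)$ would lie in $Q$. The initial point of $I$ lies in $I_1$. If $a>0$, the terminal point lies in $I_2$. If $a=0$, then $I$ is unbounded and $I_1$ is bounded, so again $I_2\neq\emptyset$. Since $I$ is connected, there is a point of $I_1\cap I_2$. At that point,
\[
v_2^+v_1^-\le w_1^+v_1^-+v_2^+w_2^-,\qquad v_2^-v_1^+\le w_1^-v_1^++v_2^-w_2^+,
\]
and \eqref{eq:A} gives $A(v_2,v_1)\le S$.
\end{proof}

\begin{lemma}\label{lem:descent}
Let $M<e_{z_0}(u)$, and suppose that the coefficient of $y^M$ in $\rho_z(u)$ is not constant near $z_0$. Then there are integral classes $w_1,w_2\in C$, not both zero, such that $u'=u-Tw_1-w_2$ lies in $Q$ and
\[
D_{z_0}(u')\ge e_{z_0}(u)-M+S,
\]
where $S$ is computed from a decomposition realizing $g(u')$.
\end{lemma}

\begin{proof}
The difference $\rho_z(u)-\rho_{z_0}(u)$ is the part of \eqref{eq:WC} with $w\ne0$. By Lemma \ref{lem:cones}, Lemma \ref{lem:large}, and \eqref{eq:coef}, the terms with $w$ large have order at least $e(u)>M$.

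Now fix a small $w\ne0$. For every splitting $w=w_1+w_2$, the class $u'=(u-w-Tw)+Tw_2+w_1$ lies in $Q$. By \eqref{eq:inverse} and the second expression in \eqref{eq:N}, the sum over these splittings is unchanged if we replace $\rho_{z_0}(u')$ by $\rho_{z_0}(u')-\Pi$. After this replacement, \eqref{eq:coef} and \eqref{eq:key} show that each term has order at least $e(u)+S-D_{z_0}(u')$. For a suitable $z$, one of these terms has order at most $M$.
\end{proof}

\subsection{Paths to the Boundary}

\begin{lemma}\label{lem:path}
Let $z\in\Omega$ and $u\in Q_z$ with $e_z(u)>0$. There is a path from $z$ to $\partial\Omega$, inside $\Omega$ except for its endpoint, along which $u\in Q$, $e(u)\ge e_z(u)$, and $c(u)\le c_z(u)$.
\end{lemma}

\begin{proof}
If $r=0$, decrease $h$ with $s$ fixed, which changes neither $\alpha$ nor $\beta$. By Section \ref{sec:sym}, we may now assume that $r>0$.

We first move to a point where the left inequality in \eqref{eq:sandwich} is an equality. There is nothing to do if $h\le0$. If $h>0$, set
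\[
X=\alpha/a,\qquad Y=\beta/b,\qquad k=ab(X+Y-r)=tc-m-hr .
\]
Then $u\in Q$ means $X,Y,k\ge0$. By \eqref{eq:ranks}, equality holds when $X,Y\ge r/2$. Two cases remain, and in both $k>0$ because $g>0$.

If $X<r/2$, then $g=kX$. Decrease $t$ with $s+t$ fixed, so that $(r,c_0,d_0)=\ch^{s+a}(u)$ is constant. Direct substitution gives
\[
k=\tfrac32c_0-d_0,\qquad X=r-\frac{c_0}3+\frac k{3a},\qquad c=c_0+ar .
\]
Thus $g$ increases and $c$ decreases until $X=r/2$, which happens while $a>0$.

If $Y<r/2$, then $g=kY$. Decrease $t$ with $s$ fixed, so that $c$ is constant. We compute
\[
\frac{dY}{dt}=-\frac{tr}{3b}-\frac Yb,\qquad\frac{dk}{dt}=\frac kb-3\Big(\frac r2-Y\Big),\qquad\frac{dg}{dt}=-3Y\Big(\frac r2-Y\Big)-\frac{ktr}{3b}.
\]
Thus $Y$ and $g$ increase until $Y=r/2$ or $h=0$. In the latter case $kY=\alpha\beta$.

Finally, decrease $h$ while adjusting $s$ to keep $m$ fixed. Then $c^2=\Delta+2rm+hr^2$ decreases, and $G=\alpha\beta-hr^2/4$ is constant because $\alpha\beta=c^2/4-m^2/9$. While $h\ge0$, we have $G>0$, hence $u\in Q$, and $e\ge G-r^2/2$. While $h\le0$, we have $e=G-r^2/2-hr^2/4$, which increases. Throughout, $\alpha\beta\ge e_z(u)>0$, so $\alpha$ and $\beta$ stay positive and the path continues until it meets $\partial\Omega$.
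\end{proof}

\subsection{Reduction to Initial Values}

The following is proved in Section \ref{sec:initial}.

\begin{proposition}\label{prop:initial}
There is a dense set of points $z=(s,h)\in\partial\Omega$ with the following property. If $\alpha_z(u),\beta_z(u)>0$, then $\rho_{z_1}(u)\equiv\Pi\pmod{y^{e_z(u)}}$ for $z_1=(s,h_1)$ with $h_1>h$ sufficiently close to $h$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that the theorem fails. Then for some $\epsilon,L>0$, the set
\[
\cS=\{(z,u):z\in\Omega,\ u\in K(\bP^2)\cap Q_z,\ D_z(u)>\epsilon,\ c_z(u)<L\}
\]
is nonempty. On $\cS$ we have $D-c\le\alpha\beta\le L^2/4$. We obtain a contradiction by showing that $D-c$ can always be increased by a fixed amount.

Let $(z,u)\in\cS$, let $M=\ord(\rho_z(u)-\Pi)$, and let $\epsilon'>0$ be small. By \eqref{eq:sandwich}, $e(u)$ is defined and continuous at the endpoint of the path of Lemma \ref{lem:path}, and $u\in Q$ nearby. Since $\Omega$ is the region above a continuous graph, we can alter the end of the path so that it stops at a point $z_1$ supplied by Proposition \ref{prop:initial}. We do this so that $e(u)\ge e_z(u)-\epsilon'$ and $c(u)\le c_z(u)+\epsilon'$ along the path, and $\rho_{z_1}(u)\equiv\Pi$ modulo $y^{e_z(u)-\epsilon'}$.

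The coefficient of $y^M$ differs at the two ends, so it fails to be locally constant at some point $z_0$ of the path. Lemma \ref{lem:descent} gives a class $u'$ with
\[
D_{z_0}(u')\ge D_z(u)-\epsilon'+S,\qquad c_{z_0}(u')\le c_z(u)+\epsilon'-d,
\]
where $d=\bar\alpha(w_1)+\alpha(w_2)$. For $\epsilon'$ small, $(z_0,u')\in\cS$ and $0\le d<L$. It remains to bound $S+d$ below in terms of $\epsilon$ and $L$. We have
\[
S=\alpha(w_1)\beta(u')+\alpha(u')\bar\alpha(w_2)-h_+\big(r(w_1)r(v_1)+r(v_2)r(w_2)\big).
\]
Since $\alpha(u')\beta(u')>\epsilon$ and $c(u')<L$, both $\alpha(u')$ and $\beta(u')$ exceed $\epsilon/L$. A nonzero integral class in $C$ has $\alpha+\bar\alpha\ge2$, because either $|\bar\alpha-\alpha|\ge3$ or $\alpha=\bar\alpha$ is a positive integer. Hence $\alpha(w_1)+\bar\alpha(w_2)\ge2-d$.

Suppose that the last term of $S$ is nonzero. Then $\kappa_0=1$, and $e(u')>0$ gives $|r(v_i)|\le|r(u')|\le L$. On $C$ we have $\alpha,\bar\alpha\ge a|r|$, so $a\le a(|r(w_1)|+|r(w_2)|)\le d$. Thus $b\le L+3$, and the term has absolute value at most $L(L+3)d$. In all cases,
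\[
S\ge\frac\epsilon L(2-d)-L(L+3)d .
\]
As $S,d\ge0$, it follows that $S+d\ge\epsilon_0$ for some $\epsilon_0(\epsilon,L)>0$. Taking $\epsilon'<\epsilon_0/4$ increases $D-c$ by at least $\epsilon_0/2$.
\end{proof}

\section{Computation of Initial Values}\label{sec:initial}

We now prove Proposition \ref{prop:initial}, apart from a statement about the Kronecker quiver which we postpone to Section \ref{sec:kron}. Write $(y)_k=\prod_{i=1}^k(1-y^i)$.

Take $z\in\partial\Omega$ with $s$ irrational and $\kappa=f_E(s)>0$ for some $E$. Such points are dense in $\partial\Omega$. Let $F$ be whichever of $E$ and $E(3)$ has $x=\mu_F-s\in(0,3)$, and put $F'=F(-3)[1]$. Then $\alpha(F)=\beta(F')=0$. Set
\[
\beta_0=\beta(F)=xr_F,\quad\alpha_0=\alpha(F')=(3-x)r_F,\quad n=3r_F,\quad\lambda=\kappa r_F^2=1-\alpha_0\beta_0 .
\]
There is a full strong exceptional collection of bundles $(G_1,G_2,F)$ with $\dim\Hom(G_1,G_2)=n$ and $\mu_F-3<\mu_{G_i}<\mu_F$ \cite{GR}. Hence
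\[
F^\perp=\{X:\Ext^*(F,X)=0\}=\langle G_1,G_2\rangle
\]
is the derived category of the Kronecker quiver $K_n$ with $n$ arrows. On $K(F^\perp)$, the relation $B(F,-)=0$ and \eqref{eq:RR} give
\begin{equation}\label{eq:perp}
\frac r{r_F}=\frac{\beta_0\alpha-\alpha_0\beta}\lambda,\qquad\lambda B(u,u')=cc'-n^2\alpha\beta' .
\end{equation}

Call a stability condition on $D^b(K_n)$ \emph{standard} if, up to $\widetilde{GL}{}_2^+(\bR)$, it has heart $\rep K_n$ and the simple projective has smaller phase than the other simple.

\begin{lemma}\label{lem:restrict}
The categories $\cP_z(\half)$ and $\cP_z(0)$ consist of the direct sums of copies of $F$ and of $F'$, respectively. Moreover, $\sigma_z$ restricts to a standard stability condition on $F^\perp$, and $\cP_z(0,\half)\subset F^\perp$.
\end{lemma}

\begin{proof}
Let $R$ be the convex open region where $\mu_F-3<s<\mu_F$ and $\chi(F,-)>0$. By Riemann-Roch, the second condition is $\kappa>-f_F(s)$. An exceptional bundle $E'$ with slope in this range has $\chi(F,E')\le0$, by stability and Serre duality. Hence $z\in R\subset\Geo$. The points $F$, $F(-3)$, $G_1$, and $G_2$ lie in the closure of $R$, so these bundles are $\sigma_z$-stable up to shift by (F3). In particular, $F$ has phase $\half$ and $F'$ has phase $0$.

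Since $\Hom(F,X[i])=\Hom(X,F'[1-i])^*$, we obtain
\begin{equation}\label{eq:vanish}
\Hom(F,X[i])=0\quad\text{if }\begin{cases}i\ge1\text{ and }X\in\cP_z(>0),\text{ or}\\ i\le0\text{ and }X\in\cP_z(<\half).\end{cases}
\end{equation}
This proves the last claim. The line $\alpha=0$ has irrational slope $s+\frac32$, so its only integral classes are the multiples of $F$. A stable object $X$ of phase $\half$ therefore has $\chi(F,X)>0$, and \eqref{eq:vanish} forces $X\cong F$. In the same way, a stable object of phase $0$ has $\chi(X,F')>0$ and is isomorphic to $F'$. The first claim follows because $F$ is rigid.

By \eqref{eq:perp} and $B(G_i,G_i)=-1$, we have $\alpha(G_i)\beta(G_i)>0$. Both slopes $\mu_{G_i}$ lie in the interval where $f_F<0$, so they are on the same side of $s$. After a common shift, we may thus assume that $G_1,G_2\in\cP_z(0,\half)$. As $\Hom(G_1,G_2)\neq0$, the phase of $G_1$ is less than the phase $\phi$ of $G_2$.

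Let $\cA=\cP_z[\phi,\phi+1)$. By \eqref{eq:vanish}, $R\Hom(F,-)$ is $t$-exact for $\cA$. Hence $\cA\cap F^\perp$ is a Serre subcategory of $\cA$ and the heart of a bounded $t$-structure on $F^\perp$. It contains the heart $\langle G_1[1],G_2\rangle\cong\rep K_n$, so the two are equal. The simple projective is $G_2$, which proves the remaining claim.
\end{proof}

\begin{theorem}\label{thm:kron}
Let $n\ge3$. Consider a standard stability condition on $D^b(K_n)$ whose central charge $\alpha+\sqrt{-1}\,\beta$ satisfies
\begin{equation}\label{eq:normal}
B(u,u')=(\alpha+\beta)(\alpha'+\beta')-n^2\alpha\beta' .
\end{equation}
If $\alpha(u),\beta(u)>0$, then the series \eqref{eq:rho} of $\cP[0,\half)$ satisfies
\[
\rho'(u)\equiv(y)_\infty^{-2}\pmod{y^{\alpha(u)\beta(u)}}.
\]
\end{theorem}

Granting this, we finish the computation. Raising $h$ to $h_1$ makes $\alpha(F)$ and $\beta(F')$ positive, and both objects stay stable. By Lemma \ref{lem:local}, the objects of class $u$ in $\cW_{z_1}$ are exactly those in
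\[
\cP_z[0,\half]=\cP_z(\half)*\cP_z(0,\half)*\cP_z(0).
\]
Let $\rho'$ be the series of the middle factor. For $u'\in K(F^\perp)$ we have $B(F,u')=B(u',F')=0$, while $B(F,F')=1$. Combining \eqref{eq:hall} with the Durfee rectangle identity $\sum_{i-j=l}y^{ij}/((y)_i(y)_j)=1/(y)_\infty$, we get
\begin{equation}\label{eq:durfee}
\rho_{z_1}(u)-\Pi=\sum_{\substack{i,j\ge0\\ i-j=\chi(F,u)}}\frac{y^{ij}}{(y)_i(y)_j}\Big(\rho'(u')-(y)_\infty^{-2}\Big),\qquad u'=u-iF-jF' .
\end{equation}
Here $\alpha=\alpha'+j\alpha_0$, $\beta=\beta'+i\beta_0$, and $r=r'+(i-j)r_F$. Substituting these and \eqref{eq:perp} into $e_z(u)=\alpha\beta-\kappa r^2/2$ gives
\begin{equation}\label{eq:squares}
ij+\frac{\alpha'\beta'}\lambda-e_z(u)=\frac\lambda2\Big(\frac{\beta_0\alpha'}\lambda-j\Big)^2+\frac\lambda2\Big(\frac{\alpha_0\beta'}\lambda-i\Big)^2\ge0 .
\end{equation}
Every term of \eqref{eq:durfee} has order at least $ij$. There are three cases.
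\begin{itemize}
\item If $\alpha',\beta'>0$, apply Theorem \ref{thm:kron} to the central charge $\lambda^{-1/2}Z_z$. The term has order at least $ij+\alpha'\beta'/\lambda\ge e_z(u)$.
\item If $\alpha'\beta'\le0$, then $ij\ge e_z(u)$ by \eqref{eq:squares}.
\item If $\alpha',\beta'<0$, then $ij\ge ij\alpha_0\beta_0>\alpha\beta\ge e_z(u)$.
\end{itemize}
This proves Proposition \ref{prop:initial}.

\section{Proof of Theorem \ref{thm:kron}}\label{sec:kron}

\subsection{Overview}

We rotate the window until it nearly coincides with a heart equivalent to $\rep K_n$, whose series is an explicit product. The cancellation of Section \ref{sec:relations} controls the change along the way.

\subsection{Rotating the Window}

Reflection functors describe a standard stability condition as follows. Up to shift, the exceptional objects form a sequence of stable objects $G_j$, $j\in\bZ$, with increasing phases $\phi_j$. Each heart
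\[
\cH_j=\cP(\phi_j-1,\phi_j]=\langle G_j,G_{j+1}[-1]\rangle
\]
is equivalent to $\rep K_n$ with its standard stability. By \eqref{eq:normal}, we may choose the shift so that $0<\phi_j<\half$.

Let $T$ now denote the inverse Serre functor followed by $[2]$, so that \eqref{eq:serre} holds. Since $T\cH_j=\cH_{j+2}[1]$, it preserves semistability and the order of phases. It raises the phase of a regular module by an amount in $(0,2)$. By \eqref{eq:normal}, objects of phase $0$ are shifts of regular modules, and $T$ sends $(\alpha,\beta)=(k,0)$ to $(0,k)$. Hence Lemma \ref{lem:T} holds in this setting, and so do \eqref{eq:hall} and \eqref{eq:split}--\eqref{eq:N}.

Define $\Lambda>1$ by $\Lambda+\Lambda^{-1}=n^2-2$, and introduce coordinates
\[
\xi=\frac{\Lambda\alpha-\beta}{\sqrt{\Lambda^2-\Lambda}},\qquad\eta=\frac{\alpha-\Lambda\beta}{\sqrt{\Lambda^2-\Lambda}},\qquad\text{so that}\quad B(u,u')=\Lambda\xi\eta'-\eta\xi' .
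\]
Replacing $(\xi,\eta)$ by $(\theta\xi,\eta/\theta)$ gives a family of stability conditions satisfying the hypotheses of the theorem. Denote their windows by $\cW_\theta$ and the corresponding series by $\rho'_\theta$. Up to a common positive constant,
\[
\alpha_\theta=\Lambda\theta\xi-\eta/\theta,\qquad\beta_\theta=\theta\xi-\Lambda\eta/\theta .
\]
If $\alpha(u)\ge\beta(u)>0$, then $\xi(u)\ge|\eta(u)|$ and $\xi(u)>0$. In that case $\alpha_\theta(u)\beta_\theta(u)$ is increasing for $\theta\ge1$, and both factors stay positive.

\begin{lemma}\label{lem:limit}
If $\xi(u)>0$, then $\rho'_\theta(u)\to(y)_\infty^{-2}$ as $\theta\to\infty$.
\end{lemma}

\begin{proof}
Let $\theta$ and $j$ both tend to infinity, and put $\epsilon=\Lambda/\theta^2$. The window $\cW_\theta$ runs from the ray $\xi=\epsilon\eta$, $\eta>0$, to the ray $\xi=\epsilon\eta/\Lambda^2$, $\eta<0$. The classes $G_j$ have $\xi>0$ and go to infinity in the direction $\xi=0$, $\eta<0$. With $\cI=\cH_j\cap\cW_\theta$, we therefore have
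\[
\cH_j=\cI*\cE,\qquad\cW_\theta=\cE'*\cI,
\]
where the classes in $\cE$ and $\cE'$ lie in sectors shrinking to the positive and negative $\eta$-axis. This axis is irrational, because $n^2-4$ is not a square. So $|\eta|\to\infty$ uniformly on the nonzero classes of $\cE$ and $\cE'$.

Write $(\xi,\eta)$ for the coordinates of $u$. Let $u=u_0+w$, where $u_0$ is a class in $\cI$ and $w\neq0$. Then $\xi_0\ge0$ and $\xi_0\ge\epsilon\eta_0$. If $w$ is a class in $\cE$, then
\[
B(u_0,w)\ge\xi_0\eta_w-\eta_0\xi_w=\xi\eta_w-\eta\xi_w=(\xi-o(1))\,\eta_w\longrightarrow\infty .
\]
If $w$ is a class in $\cE'$, then
\[
B(w,u_0)=\Lambda\eta\xi_w+|\eta_w|\big(\xi+(\Lambda-1)\xi_w\big).
\]
When $\xi_w<0$, we have $\Lambda^2|\xi_w|\le\epsilon|\eta_w|=\epsilon(\eta_0-\eta)\le\xi+|\xi_w|-\epsilon\eta$. So in all cases $(\Lambda-1)\xi_w\ge-\xi/(\Lambda+1)-o(1)$, and $B(w,u_0)\to\infty$ as well.

By \eqref{eq:hall}, it follows that $\rho'_\theta(u)-\rho_{\cH_j}(u)\to0$. Finally, $\rho_{\cH_j}(u)=1/((y)_{d_1}(y)_{d_2})$, where $(d_1,d_2)$ is the dimension vector of $u$ in $\cH_j$. Its entries are $|\det(u,G_{j+1})|$ and $|\det(u,G_j)|$, and both tend to infinity.
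\end{proof}

Duality of representations interchanges $\alpha$ and $\beta$. If $\beta(u)\ge\alpha(u)>0$, the same conclusions therefore hold as $\theta\to0$. Here we take the limit through values of $\theta$ for which the ends of the window are irrational, so that it does not matter which end is included.

\subsection{Conclusion}

Suppose that Theorem \ref{thm:kron} fails, and choose a counterexample with $M=\ord(\rho'(u)-(y)_\infty^{-2})$ minimal. Rotate in the direction that increases $\alpha\beta$. By Lemma \ref{lem:limit}, we meet a stability condition at which $M<\alpha\beta$ and the coefficient of $y^M$ is not locally constant. Apply \eqref{eq:WC} there. With $k_i=\alpha(w_i)$, we have $B(w_1,w_2)=k_1k_2\ge0$, so $\varepsilon$ and $\varepsilon^*$ have nonnegative order. Moreover,
\[
N=(\alpha'+\beta')(k_1+k_2)+k_1k_2,\qquad N+\alpha'\beta'=\alpha\beta+k_1\beta'+k_2\alpha' .
\]
If $k_1+k_2>\min(\alpha,\beta)$, then $k_1>\alpha'$ or $k_2>\beta'$, so any nonzero term has $N\ge\alpha\beta>M$. For the remaining $w\ne0$, we have $\alpha'\ge k_1$ and $\beta'\ge k_2$, so $N>0$. As in Lemma \ref{lem:descent}, we may replace $\rho'(u')$ by $\rho'(u')-(y)_\infty^{-2}$ in these terms. One of them must satisfy
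\[
\ord\big(\rho'(u')-(y)_\infty^{-2}\big)\le M-N<\alpha'\beta' .
\]
This is a counterexample of smaller order, a contradiction. The proofs of Theorems \ref{thm:kron} and \ref{thm:main} are complete.

\section{The Stable Range}\label{sec:range}

\subsection{Proof of Theorem \ref{thm:B}}

Moving to the top of the numerical wall does not decrease $\tau$, so we assume that $\nu(u)=0$. Put $\epsilon=1-3/(2\tau)$ and $R=\sqrt{\Delta(u)}/5$. We may assume that $|r|<\epsilon R/6$, since the statement is otherwise vacuous. Then $\Delta/4-r^2/2\ge\epsilon R/6$. By Theorem \ref{thm:A}, it suffices to show that every nonzero term with $k\ge2$ has exponent at least $\epsilon R/6$.

For real $x$, let $\cO(x)$ denote the class $(1,x,x^2/2)$. Then
\[
A(\cO(x),\cO(x'))=\half(x-x')(3-x+x').
\]
Let $\nu_i=\nu(u_i)$ and set $\ell_i^\pm=\sqrt{\tau^2+\nu_i^2}\pm\nu_i\in[a,b]$. We can write
\[
u_i=p_i\,\cO(s+\ell_i^+)-q_i\,\cO(s-\ell_i^-).
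\]
Here $p_i,q_i\ge0$, because $c(u_i)>0$ and $\Delta(u_i)=p_iq_i(\ell_i^++\ell_i^-)^2\ge0$. If $r(u_i)>0$, then $p_i\ge1$. If $r(u_i)\le0$, then $q_i\ge1/(2t)\ge1/(3\tau)$, by integrality of the rank and degree.

Suppose that $\nu_i\ge\nu_j$. Then $\ell_i^+-\ell_j^+$ and $\ell_j^--\ell_i^-$ lie in $[0,3]$, while $\ell_i^++\ell_j^-\ge2\tau$ and $\ell_i^-+\ell_j^+\ge2\tau-3$. Therefore
\begin{equation}\label{eq:cross}
A(u_i,u_j)\ge2\epsilon\tau^2(p_iq_j+q_ip_j).
\end{equation}

Let $p=\sum p_i$ and $q=\sum q_i$, so that $r=p-q$. What follows is symmetric in $p$ and $q$, so we assume that $r\ge0$. From
\[
\Delta\Big(\sum n_i\cO(x_i)\Big)=-\sum_{i<j}n_in_j(x_i-x_j)^2
\]
we get $\Delta(u)\le4b^2pq\le25\tau^2pq$, that is, $\tau^2pq\ge R^2$. Hence $\tau p\ge R$. Also $\tau^2q\ge R$, since otherwise $p=q+r<R$ and $\tau^2pq<R^2$.

Divide the factors into two groups, $u_1$ and the rest. Let $(p',q')$ and $(p'',q'')$ be the totals of the two groups, labeled so that $p'\ge p''$, and put $W=p'q''+q'p''\ge qp''$. For $i<j$, the number $B(u_i,u_j)$ is the dimension of an $\Ext^1$, so it is nonnegative. The exponent is thus at least
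\[
B(u_1,u-u_1)\ge2\epsilon\tau^2W-(p'-q')(p''-q'')\ge2\epsilon\tau^2W-rp''\ge\epsilon\tau^2W,
\]
where the last step uses $r\le\epsilon\tau^2q$. Either $p''\ge1$, in which case $\tau^2W\ge\tau^2q\ge R$, or $q''\ge1/(3\tau)$, in which case $\tau^2W\ge\tau p/6\ge R/6$. This proves Theorem \ref{thm:B}.

\subsection{Sheaves of Positive Rank}

\begin{corollary}\label{cor:sheaves}
Let $u$ have rank $r>0$ and slope $\mu$, and assume that $r'(\mu+\frac32)\notin\bZ$ for all integers $0<r'<r$. Let $\cC$ be the category of torsion-free sheaves whose HN slopes lie in $(\mu-\frac32,\mu+\frac32)$. Then
\[
y^{-\chi(u,u)}[\cC(u)]\equiv\Pi\pmod{y^{\Delta(u)/4-r^2/2}}.
\]
\end{corollary}

\begin{proof}
We may assume that $\Delta(u)>0$. Let $\tau\to\infty$ along the curve $\nu(u)=0$, $c(u)>0$. Then $c=\sqrt{\Delta+\tau^2r^2}$, so $s+t\to\mu$ and $A(u,\omega_+)=tc-\tau^2r$ stays bounded. Inequality \eqref{eq:cross} applies with $\omega_+=\cO(s+a)$ in place of $u_j$, and it shows that $q=O(\tau^{-2})$ for every HN type in the window. For $\tau\gg0$, each factor $u_i$ therefore has positive rank, bounded discriminant, and Mumford slope $s+\ell_i^++O(\tau^{-1})$. So only finitely many classes $u_i$ occur, and by the hypothesis on $\mu$ their slopes lie in $(\mu-\frac32,\mu+\frac32)$.

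For these classes and $\tau\gg0$, semistability is Gieseker semistability \cite{ABCH,MS}. Hence $\cW_z(u)\subset\cC(u)$. Conversely, the sheaves in $\cC(u)$ have finitely many Gieseker HN types, and a factor of slope $\mu_i$ has $\nu\to\mu_i-\mu$. Thus $\cW_z(u)=\cC(u)$ for $\tau\gg0$, and Theorem \ref{thm:A} applies.
\end{proof}

\begin{remark}\label{rem:sharp}
For $u=(1,0,-l)$, the stack $\cC(u)$ parametrizes ideal sheaves of $l$ points, and the corollary gives a congruence modulo $y^{(l-1)/2}$. By G\"ottsche's formula \cite{Go}, the coefficient of $y^{\lfloor l/2\rfloor+1}$ differs from that of $\Pi$. The coefficient $1/4$ in Theorem \ref{thm:A} is therefore optimal.

Now take $l=k(k+1)/2$ with $k\ge2$. The wall defined by $\cO(1-k)$ has radius $\frac32+\frac1{k-1}$ and contracts a divisor. Between it and the collapsing wall, which has radius $\half$, the moduli space is a Kronecker moduli space with $b_2=1$ \cite{Dr,ABCH,LZ}. The stable value of $b_2$ is $2$, so convergence to $\Pi$ fails at $\tau=3/2$.
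\end{remark}

\end{document}
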